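# Strategyproof gains over random serial dictatorship do not vanish in large markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random serial dictatorship (RSD) is the standard strategyproof rule for the assignment problem. In several settings another strategyproof rule is known to dominate it, but these improvements are confined to a few agents, and so are compatible with RSD being essentially optimal in large markets. We show that it is not. Firstly, we construct an anonymous, neutral and strategyproof rule that is at least as good as RSD for every agent at every profile. With $n$ agents, a constant proportion of surplus houses and uniformly random rankings, it gives $\Theta(n)$ more agents one of their two favourite houses in expectation. Secondly, we show that a single surplus house suffices to lower the expected average rank by a constant. Finally, when agents have outside options and short random lists, we assign $\Theta(n)$ more agents than RSD, for any fixed ratio of houses to agents.

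## 1. Introduction

In the *assignment problem*, $n$ agents rank $m$ indivisible houses, and each agent is to receive one house without any payments. The best-known solution is *random serial dictatorship (RSD)* [1]: the agents arrive in a uniformly random order, and each takes his favourite remaining house. RSD is strategyproof and its outcomes are Pareto optimal. Its lotteries, however, may be stochastically dominated. The probabilistic serial rule removes this loss but can be manipulated, and some loss is unavoidable for strategyproof rules that treat equals equally [6, 13].

It is therefore natural to ask whether a strategyproof rule can *dominate* RSD, by giving every agent a weakly better lottery at every profile and sometimes a strictly better one. Erdil [10] found such a rule when agents have outside options. For the model in which every agent receives a house, Basteck and Ehlers [3] showed that no such rule satisfies an axiom called bounded invariance. Without that axiom, Ben Zaquen and Holzman [5] obtained dominating rules for $4\le n<m$ and for $n\ge m+2\ge4$. Csáji and Pejó [8] covered all $n>m\ge3$, and showed that RSD is undominated for $n=m=5$.

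These improvements are local. For surplus houses, the construction of [5] shifts a small probability in a market with four agents and lets all other agents choose first. The rules of [8] change the outcome for the two agents who compete for the last house. Large-market results do not say whether more is possible. With a fixed number of house types and many copies of each, the loss of RSD vanishes [7]. With distinct houses, RSD is inefficient at almost every profile [11], but this says nothing about how much can be recovered without creating incentives to lie.

We study the following question, which to our knowledge has not been answered: *is RSD asymptotically undominated, or can a strategyproof rule that harms nobody bring a non-vanishing gain to a non-vanishing fraction of the agents?*

Small improvements cannot simply be run side by side. An agent may combine houses from anywhere in the market in his report, one choice can set off a long chain of displacements, and many agents may draw on the unassigned share of the same house.

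**Contributions.** We answer the question for markets with surplus houses and for markets with outside options. We define the *fork rule*, which is anonymous, neutral and strategyproof, and weakly dominates RSD (Theorem 1). When $m/n$ tends to a constant larger than one and rankings are uniformly random, a constant fraction of the agents gain a constant probability of receiving one of their top two houses (Theorem 2 and Corollary 1). This order of magnitude is best possible.

We then show that for all $5\le n<m\le 2n$, a strategyproof rule dominating RSD lowers the expected average rank by an absolute constant (Theorem 3). This is a counterpart for surplus houses of the rank bound in [8] for surplus agents. With outside options and random lists of bounded length, we assign a linear number of additional agents, even when $n=m$ (Theorem 4).

As in [5, 10], the gains come from probability that RSD leaves unassigned. As in [8], they are obtained by changing a correlation in the RSD lottery. The new ingredient is a conditional independence property of RSD, which lets us change this correlation for linearly many agents at once.

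We do not settle whether RSD is dominated when $n=m\ge6$ and all houses are acceptable, the case left open in [8]. Unlike the rules of [5, 8], ours need not be ex post efficient. Our constants are very small and we have not tried to optimize them.

## 2. Preliminaries

An assignment problem $(N,H,\succ)$ has $n$ agents $N$, $m$ houses $H$, and a strict ranking $\succ_i$ of $H$ for each agent $i$. Until Section 6 we assume $m>n$. We write $S+h$ for $S\cup\{h\}$, and $U_i(h)$ for the set of houses that $i$ ranks above $h$. The sets $U_i(h)+h$ are the *top sets* of $i$.

A *fractional assignment* is a nonnegative matrix $[p(i)(h)]$ whose rows sum to one and whose columns sum to at most one. By the Birkhoff–von Neumann theorem, it is realized by a lottery over matchings. A *rule* maps profiles to fractional assignments. It is *anonymous* and *neutral* if it commutes with renaming agents and houses, respectively.

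**Relations between allocations and between rules.** Agent $i$ *weakly SD prefers* one lottery to another if it gives each of his top sets at least as much probability. A rule is *strategyproof* if each agent always weakly SD prefers the result of reporting his true ranking to the result of any other report. A rule *weakly dominates* RSD if, at every profile, every agent weakly SD prefers his lottery to his RSD lottery. It *dominates* RSD if it also differs from RSD at some profile.

In a *uniform profile* the rankings are independent and uniformly random. The *rank* of $h$ for $i$ is $|U_i(h)|+1$. Uniform profiles are used only to measure gains. Strategyproofness and weak dominance hold at every profile.

## 3. Random serial dictatorship and its menus

We run RSD by giving the agents independent uniform arrival times $\tau_j\in[0,1]$, and we ignore ties. Let $T_i$ be the set of houses taken before $i$ arrives, and put
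$$F_i(S)=\Pr[S\not\subseteq T_i]\qquad(S\subseteq H).$$
This function depends only on the other agents' reports $\succ_{-i}$, and
$$RSD(i)(h)=F_i(U_i(h)+h)-F_i(U_i(h)).$$

For a set function $F$ and distinct $x,y\notin S$, let
$$DF(S;x,y)=F(S+x)+F(S+y)-F(S)-F(S+x+y).$$
The function $F$ is submodular if and only if all these numbers are nonnegative. By inclusion–exclusion,
$$DF_i(S;x,y)=\Pr[S\subseteq T_i,\ x\notin T_i,\ y\notin T_i].\tag{1}$$

A *menu* is a nondecreasing submodular function $F$ with $F(\emptyset)=0$ and $F(H)=1$. The lottery that agent $i$ *selects* from $F$ gives $h$ probability $F(U_i(h)+h)-F(U_i(h))$. Thus RSD lets $i$ select from the menu $F_i$. The next lemma is Edmonds' greedy argument for polymatroids [9].

**Lemma 1.** *The lottery selected from a menu $F$ gives every set $S$ probability at most $F(S)$, with equality if $S$ is a top set of the report. Hence a rule is strategyproof if each agent selects from a menu that depends only on the other agents' reports.*

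*Proof.* By submodularity, the probability of $h$ is at most $F((U_i(h)\cap S)+h)-F(U_i(h)\cap S)$. Summed over $h\in S$, these bounds telescope to $F(S)$. If $S$ is a top set, then $U_i(h)\subseteq S$ for every $h\in S$, so each bound is an equality. ∎

The following example shows the loss that we will recover.

**Example 1.** Consider five agents and six houses, with rankings that begin as follows.
$$\succ_1: a,b\qquad \succ_2: z,a\qquad \succ_3: z,a'\qquad \succ_4: z',b\qquad \succ_5: z',b'$$
Each of $a$ and $b$ is taken before agent 1 arrives with probability $1/6$. These events are positively correlated through his arrival time, so both occur with probability $\int_0^1(t^2/2)^2\,dt=1/20$. In that case he gets neither house. Yet both houses stay unassigned until his turn, and he takes only $a$, whenever 2 precedes 3, 4 precedes 5, and 1 is last. So $b$ is wasted with probability at least $1/20$. The same holds for $a$ if he reports $b,a$. We can therefore hope to raise $F_1(\{a,b\})$ without taking anything from another agent.

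## 4. The fork rule

In this section we raise each menu $F_i$ by a nonnegative function $G_i$. We first identify independent randomness within RSD. We then use it to keep $F_i+G_i$ submodular, and finally we scale the functions $G_i$ so that no house is over-allocated.

### 4.1. Forks

Fix an agent $i$ and the reports $\succ_{-i}$.

**Definition 1.** A *fork* for $i$ consists of two agents in $N\setminus\{i\}$ with the same first choice and different second choices, such that no further agent in $N\setminus\{i\}$ ranks any of these three houses first or second. The common first choice is the *root* of the fork, and the two second choices are its *tips*.

Distinct forks share no agent, since otherwise three agents would have the same root as first choice. By the definition, they then share no house either.

**Definition 2.** An agent *inspects* the house that he takes and all houses that he ranks above it. Given the arrival times, a fork is *intact* if no agent outside the fork who arrives before $i$ inspects one of its houses. We write $I$ for the set of intact forks, and $Z$ for the set of houses in $T_i$ that belong to no intact fork.

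Among the agents of an intact fork who arrive before $i$, the first takes the root and the second takes his own tip.

Let $\mathcal F$ denote the information consisting of $I$ and the arrival times of all agents outside the intact forks, including $\tau_i$. The next lemma shows that intact forks behave independently given $\mathcal F$.

**Lemma 2.** *The set $Z$ is determined by $\mathcal F$. Conditionally on $\mathcal F$, with $t=\tau_i$, the set $T_i$ is the union of $Z$ and one independent contribution from each intact fork. A fork with root $z$ contributes $\emptyset$ with probability $(1-t)^2$, $\{z\}$ with probability $2t(1-t)$, and $\{z,a\}$ with probability $t^2/2$ for each of its tips $a$.*

*Proof.* Suppose that a fork $\gamma$ is intact, and change the arrival times of its two agents arbitrarily. We claim that, before $i$ arrives, every agent outside $\gamma$ takes the same house as before, and each agent of $\gamma$ takes the root or his own tip. We use induction along the new order.

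Consider an agent outside $\gamma$. His predecessors outside $\gamma$ are the same as before and have made the same choices. The agents of $\gamma$ have taken only houses of $\gamma$. So the same houses outside $\gamma$ are available to him. All the houses that he previously inspected lie outside $\gamma$, and hence he repeats his choice.

For an agent of $\gamma$, the induction hypothesis shows that his own tip is still available. So he takes the root or that tip. This proves the claim.

Agents outside $\gamma$ thus inspect the same houses as before, and agents of $\gamma$ inspect no house of another fork. Therefore $I$ and $Z$ are unchanged. Applying this to one fork at a time, we see that for each family $J$ of forks, the event $I=J$ does not depend on the arrival times of the agents in $J$. On that event, neither does $Z$.

Conditionally on $\mathcal F$, the arrival times in intact forks are consequently independent and uniform. The stated probabilities follow. ∎

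### 4.2. Raising the menus

A *pair* for $i$ is a set $\{a,b\}$ of tips of two different forks. Let $z_a,z_b$ be the roots of these forks. Define the random set function
$$B_{ab}(S)=\begin{cases}1&\text{if both forks are intact and }\{a,b\}\subseteq S\subseteq Z\cup\{a,b,z_a,z_b\},\\0&\text{otherwise.}\end{cases}$$
It is determined by $\mathcal F$. If $B_{ab}(S)=1$, then $a$ and $b$ are the only tips of intact forks in $S$. Hence, for given $S$ and given arrival times, at most one pair has $B_{ab}(S)=1$.

Let $\kappa(t)=t^4(1-t)^4/4$. Given weights $\lambda_i(a,b)\in[0,1]$, put
$$G_i(S)=\sum_{\text{pairs }\{a,b\}}\lambda_i(a,b)\,\mathbb E\big[\kappa(\tau_i)B_{ab}(S)\big].\tag{2}$$

**Lemma 3.** *For any weights in $[0,1]$, the function $F_i+G_i$ is a menu.*

*Proof.* Condition on $\mathcal F$, write $t=\tau_i$, and fix $S$ and distinct $x,y\notin S$. Consider a pair $\{a,b\}$ whose forks are intact, and let $W=Z\cup\{a,b,z_a,z_b\}$.

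If $x$ or $y$ lies in $W\setminus\{a,b\}$, then $DB_{ab}(S;x,y)=0$. If $x\in\{a,b\}$ and $y\notin W$, then $DB_{ab}(S;x,y)=B_{ab}(S+x)\ge0$, and symmetrically with $x$ and $y$ exchanged. So $DB_{ab}(S;x,y)$ is negative, and then equal to $-1$, only in the following two cases:

(i) $\{x,y\}=\{a,b\}$ and $S\subseteq Z\cup\{z_a,z_b\}$;

(ii) $x,y\notin W$ and $\{a,b\}\subseteq S\subseteq W$.

In case (i), $S$ contains no tip of an intact fork and the pair is $\{x,y\}$. In case (ii), the pair is the set of such tips in $S$. Hence at most one pair gives a negative term.

We show that if some pair does, then
$$\Pr[S\subseteq T_i,\ x,y\notin T_i\mid\mathcal F]\ge\kappa(t).\tag{3}$$
In case (i), the event in (3) occurs if both forks contribute just their roots. By Lemma 2, this has probability $4t^2(1-t)^2\ge\kappa(t)$.

In case (ii), it occurs if the two forks contribute $\{z_a,a\}$ and $\{z_b,b\}$, and every other intact fork containing $x$ or $y$ contributes nothing. There are at most two such other forks, so this has probability at least $(t^2/2)^2(1-t)^4=\kappa(t)$.

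In all cases, then,
$$\Pr[S\subseteq T_i,\ x,y\notin T_i\mid\mathcal F]+\kappa(t)\sum_{\{a,b\}}\lambda_i(a,b)\,DB_{ab}(S;x,y)\ge0.$$
Taking expectations and using (1), we conclude that $F_i+G_i$ is submodular.

Clearly $G_i(\emptyset)=0$. Each set $W$ omits one tip of each of its two forks, so $G_i(S)=0$ whenever $|H\setminus S|\le1$. Thus $F_i+G_i$ equals one at $H$ and is at most one at each $H\setminus\{h\}$. By submodularity, it is nondecreasing. ∎

### 4.3. Sharing the waste

For a profile $\succ$ and a house $h$, define the *waste* and the *load* by
$$w(\succ,h)=1-\sum_{j\in N}RSD(j)(h),\qquad L(\succ,h)=\sum_{j\in N}\Pr\big[\,|U_j(h)\setminus T_j|\le3\,\big].$$
The load will bound the total claim on the waste. An agent's weights must not depend on his own report, so we take the worst case over his reports:
$$\lambda_i(a,b)=\min_{\succ_i'}\ \frac{w\big((\succ_i',\succ_{-i}),h\big)}{\max\big\{1,\ L\big((\succ_i',\succ_{-i}),h\big)\big\}},\tag{4}$$
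where $h$ is whichever of $a$ and $b$ is lower in $\succ_i'$. These weights lie in $[0,1]$.

> **Algorithm 1 (the fork rule).** For each agent $i$:
> 1. Find the forks and pairs for $i$ in $\succ_{-i}$.
> 2. Compute the weights by (4) and the function $G_i$ by (2).
> 3. Give $i$ the lottery that he selects from $F_i+G_i$.

**Lemma 4.** *The fork rule allocates each house with total probability at most one.*

*Proof.* Fix the profile and a house $h$, and write $U=U_i(h)$. Compared with RSD, the probability that $i$ receives $h$ changes by $G_i(U+h)-G_i(U)$.

For given arrival times, a pair contributes positively to this difference only if its indicator is one at $U+h$ and zero at $U$. There is at most one such pair, and it has the form $\{a,h\}$ with $a\in U$. Then $U\subseteq Z\cup\{a,z_a,z_h\}$, so $|U\setminus T_i|\le3$. Moreover, $h$ is the lower house of the pair in $\succ_i$. Using (4) and $\kappa\le1$, we obtain
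$$G_i(U+h)-G_i(U)\le\frac{w(\succ,h)}{\max\{1,L(\succ,h)\}}\ \Pr\big[\,|U\setminus T_i|\le3\,\big].$$
The sum of the right-hand side over all agents is at most $w(\succ,h)$. ∎

**Theorem 1.** *The fork rule is anonymous, neutral and strategyproof, and it weakly dominates RSD. It raises the probability of each top set $S$ of agent $i$ by exactly $G_i(S)$.*

*Proof.* By Lemmas 3 and 4, the rule returns a fractional assignment. Its definition does not refer to the names of agents or houses. The menu $F_i+G_i$ depends only on $\succ_{-i}$, so Lemma 1 gives strategyproofness and the last claim. Weak dominance follows from $G_i\ge0$. ∎

**Remark 1.** When $i$ ranks a pair first and second, he gives up probability of his third choice. That house may be another agent's first choice and may now stay unassigned, which is why the rule need not be ex post efficient. We also make no claim of efficient computation. Already the RSD probabilities are #P-complete to compute [2].

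## 5. The size of the improvement

The weights (4) are minima over all reports, so it is not yet clear that they stay away from zero in a large market. We first bound them at a fixed profile, and then average over profiles.

### 5.1. A bound for one pair

Fix an agent $i$ and a pair $\{a,b\}$ for $i$. Let $Q$ be the six houses of its two forks. The $n-5$ agents other than $i$ and the four agents of these forks are called *outsiders*.

We compare the *real run* of RSD with a *reference run*, in which only the outsiders choose, at the same arrival times, from $H\setminus Q$. Let $A_j$ be the set of houses available to outsider $j$ in the reference run. At any moment, the *deficit* is the set of houses that are available in the reference run but not in the real run.

**Lemma 5.** *Whatever $i$ reports, the size of the deficit is at most the number of non-outsiders who have so far taken a house outside $Q$.*

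*Proof.* The deficit is initially empty. A non-outsider adds at most one house to it, and none if he takes a house of $Q$.

Suppose that an outsider takes $x$ in the reference run and $x'$ in the real run. Only $x'$ can enter the deficit, and only if $x'\ne x$ and $x'$ is available in the reference run. Then he prefers $x$ to $x'$, so $x$ was unavailable in the real run. Hence $x$ leaves the deficit as $x'$ enters it. ∎

Let $E$ be the event that every outsider $j$ prefers at least two houses of $A_j$ to all houses of $Q$. Put
$$\pi=\Pr[E],\qquad K=\sum_{\text{outsiders }j}\ \sum_{h\in\{a,b\}}\Pr\big[\,|U_j(h)\cap A_j|\le8\,\big].$$
Both numbers depend only on the outsiders' rankings, and the event $E$ depends only on these rankings and the outsiders' relative order.

**Lemma 6.** *On $E$, both forks are intact. Moreover,*
$$\lambda_i(a,b)\ge\frac{\pi}{20(5+K)}\qquad\text{and}\qquad G_i(\{a,b\})\ge\frac{\pi^2}{50400\,(5+K)}.$$

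*Proof.* Assume $E$, and consider the agents who arrive before $i$, in order. Suppose that so far no outsider has inspected a house of $Q$, and each agent of the two forks has stayed within his own fork. By Lemma 5, the deficit is empty. If the next agent is an outsider, he therefore finds a house that he prefers to all of $Q$. If he belongs to one of the forks, he takes the root or his own tip. By induction, both forks are intact.

Now let $i$ make any report, and let $h$ be the lower of $a$ and $b$ in it. We bound the waste and the load of $h$.

Let $E'$ be the event that $i$ arrives after the four agents of the forks, and that the agents whose second choices are $a$ and $b$ precede their respective partners. This event has probability $\frac15\cdot\frac14$ and is independent of $E$.

On $E\cap E'$, both $a$ and $b$ are available when $i$ arrives, so he does not take $h$. After that only outsiders arrive, and the deficit has size at most one. Each of them therefore finds a house that he prefers to all of $Q$, and $h$ stays unassigned. So the waste of $h$ is at least $\pi/20$.

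The five non-outsiders contribute at most 5 to the load. The deficit never has more than five houses, so for an outsider $j$, the inequality $|U_j(h)\setminus T_j|\le3$ implies $|U_j(h)\cap A_j|\le8$. The load is thus at most $5+K$, which proves the bound on $\lambda_i(a,b)$.

Finally, $B_{ab}(\{a,b\})=1$ on $E$, the event $E$ is independent of $\tau_i$, and $\int_0^1\kappa(t)\,dt=1/2520$. Hence $G_i(\{a,b\})\ge\lambda_i(a,b)\,\pi/2520$. ∎

### 5.2. Uniform profiles

The *top-two gain* of an agent is the amount by which the fork rule raises his probability of receiving one of his two favourite houses.

**Theorem 2.** *There is an absolute constant $c_0>0$ with the following property. Suppose that $n\ge5$ and $m\ge n+2$, or that $n=5$ and $m=6$. Let $\sigma=(m-n)/m$. At a uniform profile, the expected top-two gain of every agent is at least*
$$c_0\,\sigma^{25}\,(n/m)^4.$$

*Proof.* Fix $i$ and his ranking, with first choice $a$ and second choice $b$. A *configuration* consists of four distinct agents $j_1,\dots,j_4\ne i$ and four distinct houses $z,z',a',b'\notin\{a,b\}$. It *occurs* if the rankings of the four agents begin
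$$\succ_{j_1}:z,a\qquad \succ_{j_2}:z,a'\qquad \succ_{j_3}:z',b\qquad \succ_{j_4}:z',b'.$$
Since $n\ge5$ and $m\ge6$, there are at least $(n/5)^4(m/6)^4$ configurations. Each occurs with probability at least $m^{-8}$.

For each configuration, define $\pi$ and $K$ as in Section 5.1, with $Q=\{a,b,z,z',a',b'\}$. These quantities depend only on the outsiders' rankings, so they are independent of whether the configuration occurs.

If it occurs and $\pi>0$, then no outsider ranks a house of $Q$ first or second. So $\{j_1,j_2\}$ and $\{j_3,j_4\}$ are forks. A house is a tip of at most one fork, so this happens for at most one configuration. By Theorem 1 and Lemma 6, the expected top-two gain is at least
$$\Big(\frac{n}{30m}\Big)^4\cdot\frac1{50400}\ \mathbb E\Big[\frac{\pi^2}{5+K}\Big]\ \ge\ \Big(\frac{n}{30m}\Big)^4\cdot\frac{(\mathbb E\,\pi)^2}{50400\,(5+\mathbb E\,K)},\tag{5}$$
where the inequality is Cauchy–Schwarz.

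It remains to estimate the two expectations. Write $s=m-n$, fix the arrival times, and reveal the outsiders' rankings in order of arrival. The set $A_j$ is determined by the earlier rankings. Its size $r$ takes the values $m-6,m-7,\dots,s$ in turn.

Given the earlier rankings, the two best houses of $A_j\cup Q$ for $j$ both lie in $A_j$ with probability $r(r-1)/((r+6)(r+5))$. For $n\ge6$ we have $s\ge2$, and the product telescopes:
$$\mathbb E\,\pi=\prod_{r=s}^{m-6}\frac{r}{r+6}\cdot\frac{r-1}{r+5}=\prod_{q=0}^{5}\frac{s+q}{m-5+q}\cdot\frac{s-1+q}{m-6+q}\ \ge\ \Big(\frac{s-1}{m}\Big)^{12}\ge\Big(\frac\sigma2\Big)^{12}.$$
For $n=5$ there are no outsiders and $\pi=1$, so the same bound holds.

A house $h\in\{a,b\}$ is among the nine best houses of $A_j+h$ for $j$ with probability at most $9/(s+1)$. Hence $\mathbb E\,K\le18n/s\le18/\sigma$, and $5+\mathbb E\,K\le23/\sigma$. Substituting these bounds into (5) proves the theorem. ∎

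**Corollary 1.** *Let $m/n\to\alpha$ with $1<\alpha<\infty$. At a uniform profile, the fork rule gives $\Theta(n)$ more agents than RSD one of their top two houses in expectation. Moreover, there is $\delta=\delta(\alpha)>0$ such that, for large $n$, the expected number of agents with top-two gain at least $\delta$ is at least $\delta n$.*

*Proof.* By Theorem 2, each expected top-two gain is at least some constant $2\delta>0$ for large $n$. A random variable in $[0,1]$ with mean at least $2\delta$ is at least $\delta$ with probability at least $\delta$. The upper bound of $n$ is trivial. ∎

The bound of Theorem 2 deteriorates when the surplus is small. In that regime the last agents to choose face few houses, which are far apart in their rankings. We exploit this by letting the other agents choose first, a device also used in [5].

**Theorem 3.** *There is an absolute constant $c>0$ such that, whenever $5\le n<m\le2n$, some anonymous, neutral and strategyproof rule dominates RSD and lowers the expected average rank at a uniform profile by at least $c$.*

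*Proof.* Let $s=m-n$ and $k=\max\{5,s\}$, so that $k\le n$. Draw a uniformly random order and let the first $n-k$ agents choose as in RSD. Apply the fork rule to the remaining $k$ agents and $k+s$ houses, with their rankings restricted to these houses. This rule is anonymous and neutral.

Condition on the sequence of the first $n-k$ agents. Each of them takes his favourite house from a set that he cannot influence. The other agents cannot influence the remaining market, and their top sets meet it in top sets of their restricted rankings or in the empty set. In that market RSD continues as RSD. By Theorem 1, the rule is therefore strategyproof and weakly dominates RSD.

Now take a uniform profile, and condition also on the rankings of the first $n-k$ agents. The restricted profile is uniform. It satisfies the hypothesis of Theorem 2, because $s\ge2$ or $k=5$. Since $s/(k+s)\ge1/6$ and $k/(k+s)\ge1/2$, each remaining agent has expected top-two gain at least $c_1=c_0\,6^{-25}\,2^{-4}$ in the remaining market.

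For such an agent, let $r_1<\dots<r_{k+s}$ be the ranks of the remaining houses in his full ranking. Let $g_q\ge0$ be his gain in probability on the best $q$ of them. His expected rank falls by
$$\sum_{q<k+s}(r_{q+1}-r_q)\,g_q\ \ge\ (r_3-r_2)\,g_2.$$
The set of these ranks is a uniformly random $(k+s)$-subset of $\{1,\dots,m\}$, independent of the restricted profile. So $r_3-r_2$ is independent of $g_2$ and has mean $(m+1)/(k+s+1)$.

The expected total rank thus falls by at least $kc_1(m+1)/(k+s+1)\ge c_1n/3$. We take $c=c_1/3$. ∎

## 6. Outside options

We now allow any $n$ and $m$. Each agent reports an ordered list of acceptable houses, and prefers remaining unassigned to any unlisted house. Under RSD he takes his best available listed house, if there is one. Rules may assign only listed houses, and the top sets of an agent are the initial segments of his list.

In this model every strategyproof rule that treats equals equally is wasteful [12], and Basteck and Ehlers [4] identify classes of rules in which RSD minimizes the worst-case waste for four agents or three houses. Erdil [10] showed that some of the waste of RSD can nevertheless be recovered. We show that the recoverable amount grows linearly with the market.

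**Theorem 4.** *With outside options, there is a strategyproof rule that weakly dominates RSD and has the following property. Fix $\ell\ge2$ and $0<\alpha<\infty$. If $m/n\to\alpha$ and the agents have independent, uniformly random lists of $\ell$ houses, then the rule assigns $\Theta(n)$ more agents than RSD in expectation.*

*Proof.* Add a dummy house $d_j$ for each agent $j$, and nine spare dummy houses. Extend the list of $j$ to a ranking by appending $d_j$, then the other dummies, and then the unlisted houses. RSD in the extended market coincides with RSD in the original one, where receiving $d_j$ means remaining unassigned.

Apply the fork rule to the extended market. The list of $j$ together with $d_j$ is a top set of RSD probability one, so by Theorem 1 it still has probability one. We thus obtain a rule for the original market. It inherits strategyproofness and weak dominance.

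Fix an agent $i$ with list $a,b,x_1,\dots,x_{\ell-2}$, and let $S$ be the set of these houses. Choose a configuration as in Theorem 2, using real houses $z,z',a',b'\notin S$. Choose also distinct outsiders $k_1,\dots,k_{\ell-2}$. Call this choice *successful* if:

(i) the configuration occurs;

(ii) each $k_q$ has first choice $x_q$ and lists no house of $Q$;

(iii) no other outsider lists a house of $Q\cup S$.

Suppose that the choice is successful. Then $\{a,b\}$ is a pair for $i$. Every outsider prefers the nine spare dummies to all houses of $Q$, and these dummies remain available throughout the reference run. Hence $\pi=1$ and $K=0$. By Lemma 6, both forks are intact almost surely, and $\lambda_i(a,b)\ge1/100$.

Each $x_q$ is the first choice of exactly one agent other than $i$, so it is neither a root nor a tip of a fork for $i$. If all the agents $k_q$ arrive before $i$, then every $x_q$ lies in $Z$, and so $B_{ab}(S)=1$. The probability that $i$ is assigned therefore rises by
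$$G_i(S)\ \ge\ \frac1{100}\int_0^1\kappa(t)\,t^{\ell-2}\,dt\ =:\ c_\ell>0.$$

At most one choice is successful, since the profile determines the two forks and the agents $k_q$. There are $(1+o(1))\,n^{\ell+2}m^4$ choices. Since $|Q\cup S|=\ell+4$, each is successful with probability
$$(1+o(1))\ m^{-8}\ m^{-(\ell-2)}\ e^{-\ell(\ell+4)/\alpha}.$$
The expected number of assigned agents thus rises by at least
$$\big(c_\ell\,\alpha^{-(\ell+2)}\,e^{-\ell(\ell+4)/\alpha}-o(1)\big)\,n.$$
The upper bound of $n$ is trivial. ∎

## 7. Conclusions

We have shown that RSD is not asymptotically undominated among strategyproof rules when there are surplus houses or outside options. A rule that never harms any agent can recover a gain proportional to the size of the market.

Several problems remain open. The main one is still whether RSD is dominated at all when $n=m\ge6$ and every house is acceptable. Our approach does not apply there, because RSD leaves nothing unassigned. It would also be interesting to know whether a linear top-two gain is compatible with ex post efficiency, or with sampling an outcome in polynomial time. Finally, we have determined the order of the best gain for fixed $\alpha$ but not its constant, and we do not know whether a dominating rule can lower the average rank by an unbounded amount when $m=n+1$.

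## References

[1] A. Abdulkadiroğlu and T. Sönmez. Random serial dictatorship and the core from random endowments in house allocation problems. *Econometrica* 66(3), 1998.

[2] H. Aziz, F. Brandt, and M. Brill. The computational complexity of random serial dictatorship. *Economics Letters* 121(3), 341–345, 2013.

[3] C. Basteck and L. Ehlers. On (constrained) efficiency of strategy-proof random assignment. *Econometrica* 93(2), 569–595, 2025.

[4] C. Basteck and L. Ehlers. Strategy-proof and minimally wasteful random assignment. arXiv:2608.27261, 2026.

[5] M. Ben Zaquen and R. Holzman. The domain of RSD characterization by efficiency, symmetry, and strategy-proofness. arXiv:2602.01224, 2026.

[6] A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. *Journal of Economic Theory* 100(2), 295–328, 2001.

[7] Y.-K. Che and F. Kojima. Asymptotic equivalence of probabilistic serial and random priority mechanisms. *Econometrica* 78(5), 1625–1672, 2010.

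[8] G. Csáji and B. Pejó. Improving random serial dictatorship through correlated lotteries. arXiv:2612.20677, 2026.

[9] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, Gordon and Breach, 69–87, 1970.

[10] A. Erdil. Strategy-proof stochastic assignment. *Journal of Economic Theory* 151, 146–162, 2014.

[11] M. Manea. Asymptotic ordinal inefficiency of random serial dictatorship. *Theoretical Economics* 4, 165–197, 2009.

[12] G. Martini. Strategy-proof and fair assignment is wasteful. *Games and Economic Behavior* 98, 172–179, 2016.

[13] L. Zhou. On a conjecture by Gale about one-sided matching problems. *Journal of Economic Theory* 52(1), 123–135, 1990.
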